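\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sqf}{sqf}

\begin{document}

\title[Average $3$-torsion for $C_2\wr H$]{The Cohen--Martinet average of $3$-torsion for $C_2\wr H$, with $H$ arbitrary}
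\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $3$-torsion in the relative class groups of $C_2\wr H$-extensions of a number field has the average size predicted by Cohen and Martinet, for every transitive group $H$. We also show that the $3$-torsion in the minus class groups of all CM fields of any fixed degree has average size $2$. Lemke Oliver, Wang, and Wood proved the first statement with restrictions on $H$. We remove these restrictions using the recent uniform Bombieri--Lang theorem of Alp\"oge et al.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main results}
Cohen and Lenstra \cite{CL} and Cohen and Martinet \cite{CM} predicted the distribution of class groups in families of number fields. For quadratic extensions of relative unit rank $u$, they predict that the $3$-torsion in the relative class group has average size $1+3^{-u}$. This is a theorem of Davenport and Heilbronn \cite{DH} over $\Q$, and of Datskovsky and Wright \cite{DW} over any fixed base field. In this paper we prove it when the base field varies as well.

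All number fields are subfields of $\Qbar\subset\C$. We write $D_K$ for the absolute discriminant of $K$, and $D_{L/F}$ for the norm of the relative discriminant of $L/F$. For a quadratic extension $E/F$, let $\Cl(E/F)$ be the kernel of the norm map $\Cl(E)\to\Cl(F)$, and put
\[
h_3(E/F):=\#\Cl(E/F)[3],\qquad u(E/F):=\operatorname{rank}\mathcal O_E^\times-\operatorname{rank}\mathcal O_F^\times .
\]
We also put $h_3(K):=\#\Cl(K)[3]$.

Let $k$ be a number field and let $H\subset S_m$ be transitive. An extension $E/k$ of degree $2m$ is a \emph{$C_2\wr H$-extension} if the Galois group of its normal closure is isomorphic to $C_2\wr H\subset S_{2m}$ as a permutation group. Such an extension has exactly one intermediate field $F$ with $[E:F]=2$, and $F/k$ is an $H$-extension.

\begin{theorem}\label{thm:main}
Let $k$ be a number field, $H$ a transitive permutation group, and $u\ge0$ an integer. Let $\mathcal E(X)$ be the set of $C_2\wr H$-extensions $E/k$ with $u(E/F)=u$ and $D_E\le X$, and suppose that it is nonempty for some $X$. Then $\#\mathcal E(X)\sim cX$ for some $c>0$, and
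\[
\lim_{X\to\infty}\frac{1}{\#\mathcal E(X)}\sum_{E\in\mathcal E(X)}h_3(E/F)=1+3^{-u}.
\]
The same holds if $D_E=D_F^2D_{E/F}$ is replaced by $D_F^{\beta}D_{E/F}$, for any real $\beta>1$.
\end{theorem}

We also obtain the average for the full class group. If $F$ has signature $(r_1,r_2)$, write $\kappa_F:=\operatorname{Res}_{s=1}\zeta_F(s)$ and
\begin{equation}\label{eq:cF}
c_{F,u}:=\binom{r_1}{u-r_2}\frac{\kappa_F}{2^{r_1+r_2}\zeta_F(2)},
\end{equation}
which is zero unless $r_2\le u\le r_1+r_2$.

\begin{theorem}\label{thm:full}
In the setting of Theorem \ref{thm:main}, with fields ordered by $D_E$, we have
\[
\lim_{X\to\infty}\frac{1}{\#\mathcal E(X)}\sum_{E\in\mathcal E(X)}h_3(E)
=(1+3^{-u})\,\frac{\sum_F h_3(F)\,c_{F,u}D_F^{-2}}{\sum_F c_{F,u}D_F^{-2}}.
\]
Both sums run over the $H$-extensions $F/k$, and both converge.
\end{theorem}

\begin{remark}\label{rk:BL}
The proofs use the uniform Bombieri--Lang theorem of Alp\"oge et al.\ \cite{Alp}, stated below as Theorem \ref{thm:BL}. That theorem was announced in December 2026, and its proof is at present available as a Lean formalization \cite[Remark 2.17]{BP}. We cite it and have not checked its proof. Theorems \ref{thm:main}, \ref{thm:full}, and \ref{thm:hyp} and Corollary \ref{cor:CM} depend on it. Theorem \ref{thm:general} does not.
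\end{remark}

\subsection{Connection to CM fields}
A CM field $E$ is a quadratic extension of a totally real field $E^+$ with $u(E/E^+)=0$. The order of $\Cl(E/E^+)$ is the relative class number $h^-(E)$. For CM fields we can dispense with the Galois group altogether.

\begin{corollary}\label{cor:CM}
Let $n\ge1$, and order all CM fields of degree $2n$ by absolute discriminant. Then the average of $h_3(E/E^+)$ is $2$. In particular, the fields with $3\nmid h^-(E)$ have lower density at least $1/2$.
\end{corollary}

The case $n=1$ is the Davenport--Heilbronn theorem for imaginary quadratic fields.

\subsection{The distribution of quadratic and cubic extensions}
For a number field $F$, define
\[
M_F(Z):=\#\{L/F:\ [L:F]\in\{2,3\},\ D_{L/F}\le Z\}.
\]
Let $\FF$ be any set of number fields of a fixed degree $n$, and let $\gamma\ge0$.

\begin{hypothesis}\label{hyp}
For every $\epsilon>0$, the following hold for all $Y,Z\ge1$.
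\begin{enumerate}
\item[\textbf{A.}] (Number of base fields) $\#\{F\in\FF: D_F\le Y\}\ll_\epsilon Y^{\gamma+\epsilon}$.
\item[\textbf{B.}] (Averaged bound) $\sum_{F\in\FF,\,D_F\le Y}M_F(Z)\ll_\epsilon Y^{\gamma+\epsilon}Z^{1+\epsilon}$.
\end{enumerate}
\end{hypothesis}

Given $u\ge 0$ and $\beta>0$, write
\[
\mathcal P(X):=\{(F,E):\ F\in\FF,\ [E:F]=2,\ u(E/F)=u,\ D_F^\beta D_{E/F}\le X\}.
\]
We call $E/F$ \emph{generic} if some prime $p\nmid 2D_F$ divides $D_{E/F}$ exactly once. The results above will follow from the next two theorems.

\begin{theorem}\label{thm:general}
Suppose that $\FF$ satisfies Hypothesis \ref{hyp}. Let $\theta\ge0$ and $\beta>\gamma+\theta$, and let $w:\FF\to(0,\infty)$ satisfy $w(F)\ll D_F^\theta$. Then the series $c:=\sum_{F\in\FF}w(F)c_{F,u}D_F^{-\beta}$ converges, and
\[
\lim_{X\to\infty}\frac1X\sum_{(F,E)\in\mathcal P(X)}w(F)=c,\qquad
\lim_{X\to\infty}\frac1X\sum_{(F,E)\in\mathcal P(X)}w(F)h_3(E/F)=(1+3^{-u})c.
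\]
Both limits are unchanged if the sums are restricted to generic $E/F$.
\end{theorem}

\begin{theorem}\label{thm:hyp}
For every $n\ge1$, the set of all number fields of degree $n$ satisfies Hypothesis \ref{hyp} with $\gamma=1$. Hence so does each of its subsets.
\end{theorem}

We prove Theorem \ref{thm:hyp} in Section \ref{sec:hyp} and Theorem \ref{thm:general} in Section \ref{sec:proof}.

\subsection{The distribution over a fixed base field}
Our main terms come from the following theorem. In the form with local conditions it is due to Bhargava, Shankar, and Wang \cite[Theorems 2 and 6(a)]{BSW}, extending \cite{DW}.

\begin{theorem}\label{thm:fixed}
Fix $F$ and $u$ with $c_{F,u}\neq0$, and fix disjoint finite sets $S,S'$ of odd primes of $F$. Consider the quadratic extensions $E/F$ with $u(E/F)=u$ and $D_{E/F}\le Z$ that are ramified at each prime of $S$ and unramified at each prime of $S'$. As $Z\to\infty$, their number is asymptotic to
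\[
c_{F,u}\,Z\prod_{\mathfrak p\in S}\frac{1}{N\mathfrak p+1}\prod_{\mathfrak p\in S'}\frac{N\mathfrak p}{N\mathfrak p+1},
\]
and the average of $h_3(E/F)$ over them tends to $1+3^{-u}$.
\end{theorem}

We do not need any uniformity in $F$, $S$, or $S'$ here.

\subsection{Discussion}
Cohen, Diaz y Diaz, and Olivier \cite{CDO} counted $D_4$-fields by summing over their quadratic subfields. Kl\"uners \cite{Klu} extended this to $C_2\wr H$, and Barquero-Sanchez, Masri, and Thorne \cite{BMT} extended it to CM fields. Both extensions assume an upper bound for the number of base fields.

The closest work to ours is that of Lemke Oliver, Wang, and Wood \cite{LOWW}, who carried out the sum over base fields for $3$-torsion. They proved the averages of Theorems \ref{thm:main} and \ref{thm:full}, in the discriminant ordering, for $2$-groups $H$ and for a range of other groups. We follow their plan of combining the theorem over a fixed base with a tail estimate. Their bound for a single base field \cite[Section 3]{LOWW} loses a factor of at least $D_F^{1+\epsilon}$. On its own, this can be summed against $D_F^{-2}$ only when the base fields are sparse. To our knowledge the problem was open for general $H$, including $H=S_m$ for general $m$.

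We instead bound $M_F(Z)$ only on average over $F$, and prove that
\begin{equation}\label{eq:key}
\sum_{[F:\Q]=n,\ D_F\le Y}M_F(Z)\ll_{n,\epsilon}Y^{1+\epsilon}Z.
\end{equation}
There are two steps.

The first step gives \eqref{eq:key} with an extra factor $Z^\epsilon$. We count towers $F\subset L$ through integral points on a quotient $V/G$, as in Schmidt \cite{Sch} and Ellenberg and Venkatesh \cite{EV}. (The expected link between points on such quotients and counts of fields is discussed in \cite{EV,Yas}.) We bound these points by cutting the quotient into slices of general type. We take this method from Ben-Porath \cite{BP}, who used it to count polynomials with a given Galois group. For $V$ we take the relative trace-zero representation plus its determinant. The extra line makes the volume form invariant, and for cubic $L/F$ it costs no power of $D_F$. Slicing loses a fixed power, which we make negligible by counting long tuples of towers.

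The second step removes $Z^\epsilon$. When $Z$ is at most a fixed power of $Y$, this factor is absorbed into $Y^\epsilon$. When $Z$ is larger, we count over each $F$ separately. We take this way of combining an averaged bound with a pointwise one from Masri, Thorne, Tsai, and Wang \cite[Section 3.2]{MTTW}, where the average is over ramification conditions.

\section{Background from Algebraic Number Theory}\label{sec:ant}

The first lemma goes back to Hasse.

\begin{lemma}\label{lem:hasse}
For a quadratic extension $E/F$ we have $h_3(E)=h_3(F)h_3(E/F)$. Moreover,
\[
\sum_{[E:F]=2,\ D_{E/F}\le Z}h_3(E/F)\le M_F(Z).
\]
\end{lemma}

\begin{proof}
The group $\Cl(E)\otimes\Z_3$ is the sum of its two eigenspaces under $\Gal(E/F)$. These are isomorphic to $\Cl(F)\otimes\Z_3$ and $\Cl(E/F)\otimes\Z_3$, which gives the first claim.

By class field theory, $E$ therefore has $(h_3(E/F)-1)/2$ unramified cyclic cubic extensions $\widetilde L$ that are Galois over $F$ with group $S_3$. Each contains three cubic extensions $L/F$, and each such $L$ determines $\widetilde L$ and $E$. The conductor-discriminant formula gives $D_{E/F}^3=D_{\widetilde L/F}=D_{E/F}D_{L/F}^2$, so $D_{L/F}=D_{E/F}$. Thus $E$ and these fields $L$ contribute at least $h_3(E/F)$ to $M_F(Z)$.
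\end{proof}

\begin{lemma}\label{lem:generic}
If $F/k$ is an $H$-extension and $E/F$ is generic, then $E/k$ is a $C_2\wr H$-extension.
\end{lemma}

\begin{proof}
The Galois group of $E/k$ is a subgroup of $C_2\wr H$ that surjects onto $H$. Since $D_{E/k}=D_{F/k}^2D_{E/F}$, some odd prime of $k$ divides the relative discriminant of $E/k$ exactly once. Its inertia group is generated by a transposition, which must interchange the two points of one block. As $H$ is transitive, the conjugates of this transposition generate $C_2^m$.
\end{proof}

For a number field $L$, give $L\otimes\R$ the Euclidean norm $\|\alpha\|^2=\sum_\sigma|\sigma(\alpha)|^2$, where $\sigma$ runs over all embeddings $L\to\C$.

\begin{lemma}\label{lem:lattice}
Let $[F:\Q]=n$ and $[L:F]=d\ge2$. There are $n(d-1)$ elements $\alpha_i\in\mathcal O_L$, linearly independent over $\Q$, such that
\[
\Tr_{L/F}(\alpha_i)=0,\qquad \|\alpha_i\|\ge1,\qquad \prod_i\|\alpha_i\|\ll_{n,d}(D_L/D_F)^{1/2}.
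\]
\end{lemma}

\begin{proof}
The lattice $\mathcal O_L$ has covolume $D_L^{1/2}$. The orthogonal projection onto $F\otimes\R$ is $d^{-1}\Tr_{L/F}$. It maps $\mathcal O_L$ onto a subgroup of finite index in $d^{-1}\mathcal O_F$, which has covolume $\gg D_F^{1/2}$. Its kernel on $\mathcal O_L$ therefore has covolume $\ll(D_L/D_F)^{1/2}$, and we apply Minkowski's second theorem. Every nonzero algebraic integer has $\|\alpha\|\ge1$.
\end{proof}

Let $\Ad$ be the adele ring of a field $F$ of degree $n$, and let $|\cdot|$ be the idele norm. Let $\mathcal B_\rho\subset\Ad$ consist of the adeles that are integral at all finite places and have ordinary absolute value at most $\rho$ at all infinite places.

\begin{lemma}\label{lem:line}
Let $z$ be an idele, let $y\in\Ad$, and put $A=|z|^{-1}$. With implied constants depending only on $n$ and $\rho$, the following hold.
\begin{enumerate}
\item The number of $\xi\in F$ with $z\xi+y\in\mathcal B_\rho$ is $\ll1+A$.
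\item If $A\gg D_F^{n/2}$, this number is $\ll AD_F^{-1/2}$.
\item If $z\xi\in\mathcal B_\rho$ for some $\xi\in F^\times$, then $A\gg1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the fractional ideal of those $\xi$ for which $z\xi$ is integral at all finite places. The lattice $z_\infty\mathfrak a\subset F\otimes\R$ has covolume $D_F^{1/2}/A$. Let $\lambda_1\le\dots\le\lambda_n$ be its successive minima. For nonzero $\xi\in\mathfrak a$, the product formula gives $A^{-1}=|z\xi|\le\|z_\infty\xi\|^n$. This proves (3) and shows that $\lambda_1\ge A^{-1/n}$.

We are counting the points of a translate of this lattice in a ball of bounded radius. There are $\ll\prod_i(1+\lambda_i^{-1})$ of them, which gives (1). By Minkowski's second theorem, $\lambda_n\ll D_F^{1/2}A^{-1/n}$. In case (2) all the $\lambda_i$ are therefore $\ll1$, and the count is $\ll\prod_i\lambda_i^{-1}\ll AD_F^{-1/2}$.
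\end{proof}

\section{Quotient varieties and Hypothesis \ref{hyp}}\label{sec:hyp}

In this section we bound the number of integral points on certain quotients by finite groups, and deduce Theorem \ref{thm:hyp}. We state the theorem of Alp\"oge et al.\ as it appears in \cite[Theorem 2.16]{BP}.

\begin{theorem}[Uniform Bombieri--Lang \cite{Alp}]\label{thm:BL}
For every $\delta\ge1$ there is a constant $C_\delta$ with the following property. Let $N\le\delta$, and let $W\subset\Qbar^N$ be cut out by polynomials of degree at most $\delta$. Then $W\cap\Q^N$ is covered by at most $C_\delta$ irreducible closed subsets of $W$. Each of them is cut out by polynomials of degree at most $C_\delta$, and is either a point or a positive-dimensional variety that is not of general type.
\end{theorem}

We use it only through the following consequence, which Ben-Porath deduces with the help of a lemma of Davidson and Wooley.

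\begin{proposition}[{\cite[Proposition 3.6]{BP}}]\label{prop:slices}
Let $W$ be a geometrically irreducible affine variety over $\Q$, and let $\psi:W\to\A^r$ be a dominant morphism over $\Q$, with $1\le r<\dim W$. Suppose that the geometric generic fibre of $\psi$ is irreducible and of general type. Then there is a proper closed subset $W_0\subset W$, defined over $\Q$, such that the number of rational points of $\psi^{-1}(b)\setminus W_0$ is bounded uniformly for $b\in\Z^r$.
\end{proposition}

In \cite{BP} the components of $\psi$ are integral linear forms in the coordinates of a finite map from $W$ to affine space. Every $\psi$ has this form, since we may append the components of a closed embedding to those of $\psi$.

\subsection{Integral points on quotients}
Let $\Gamma\subset\GL_N(\Q)$ be finite. Let $\mathcal S_\Gamma(T)$ be the set of $x\in\Qbar^N$ such that every coordinate of $x$ is an algebraic integer of absolute value at most $T$, and every Galois conjugate of $x$ lies in the orbit $\Gamma x$.

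\begin{lemma}\label{lem:quotient}
Let $N\ge5$ and $e\ge2$, and let $\Gamma\subset\SL_N(\Q)$ be finite. Suppose that the $\Gamma$-invariant forms of degree $e$ have no common zero in $\C^N\setminus\{0\}$. Then there is a nonzero polynomial $P$ such that, for all $T\ge1$,
\[
\#\{x\in\mathcal S_\Gamma(T):P(x)\ne0\}\ll_{\Gamma,e}T^{N+2e}.
\]
\end{lemma}

\begin{proof}
Put $r=\lceil(N+1)/e\rceil+1$. Then
\begin{equation}\label{eq:r}
N+1+e\le re\le N+2e,
\end{equation}
and $r\le N/2+2<N$. By Bertini's theorem we may choose invariant forms $f_1,\dots,f_r$ of degree $e$, with integer coefficients, that cut out a smooth complete intersection of codimension $r$ in $\mathbb P^{N-1}$. Their Jacobian matrix has rank $r$ at the points of this nonempty intersection, so they define a dominant morphism
\[
\psi:\A^N/\Gamma\longrightarrow\A^r.
\]

We claim that the geometric generic fibre of $\psi$ is irreducible and of general type. It suffices to check this for the fibre over a point $b\in\C^r$ whose coordinates are algebraically independent over $\Q$. Consider
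\[
U:=\{f_j(x)=b_jx_0^e\ \text{ for }1\le j\le r\}\subset\mathbb P^N.
\]
It is smooth where $x_0\ne0$ by generic smoothness, and where $x_0=0$ by the choice of the $f_j$. Being a complete intersection of positive dimension, it is connected, and hence irreducible. The fibre $\psi^{-1}(b)$ is the quotient of the affine part of $U$ by $\Gamma$, so it too is irreducible. Let $U'$ be a smooth projective model of this fibre.

Define a top form $\omega$ on the affine part of $U$ by
\[
df_1\wedge\dots\wedge df_r\wedge\omega=dx_1\wedge\dots\wedge dx_N.
\]
Since $\Gamma\subset\SL_N$, the form $\omega$ is $\Gamma$-invariant. By adjunction, $\phi\omega$ is holomorphic on all of $U$ for each polynomial $\phi$ of degree at most $re-N-1$. By \eqref{eq:r}, this applies to $\phi=1$ and to every invariant form $\phi$ of degree $e$.

For these $\phi$, the form $\phi\omega$ is invariant, and so is the pullback of a rational top form on $U'$. A rational top form on a smooth projective variety is holomorphic if and only if it is square-integrable. Square-integrability is unaffected by pullback under a dominant, generically finite rational map. Hence the forms $\phi\omega$ descend to holomorphic forms on $U'$. Their ratios include all invariant forms of degree $e$, and these define a finite map on $\A^N$ because they have no nontrivial common zero. The canonical map of $U'$ is therefore generically finite, and the claim follows.

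Apply Proposition \ref{prop:slices}, and let $P$ be a nonzero invariant polynomial vanishing on $W_0$. Each $x\in\mathcal S_\Gamma(T)$ maps to a rational point of $\A^N/\Gamma$, and each such point has at most $|\Gamma|$ preimages. The numbers $f_j(x)$ are rational algebraic integers of size $O(T^e)$. So these points lie on $O(T^{re})$ fibres of $\psi$ over $\Z^r$, and each fibre contains $O(1)$ of them with $P\ne0$. The lemma now follows from \eqref{eq:r}.
\end{proof}

\subsection{Verification of Hypothesis \ref{hyp}}
For a positive integer $a$, let $\sqf(a)$ be the squarefree positive integer for which $a/\sqf(a)$ is a square.

\begin{proposition}\label{prop:towers}
Fix $n\ge1$ and $d\ge2$. For $A,S\ge1$, let $R$ be the number of towers $F\subset L$ with
\[
[F:\Q]=n,\qquad[L:F]=d,\qquad D_L/D_F\le A,\qquad\sqf(D_L/D_F)\le S.
\]
Then $R\ll_{n,d,\epsilon}(AS)^{1/2+\epsilon}$.
\end{proposition}

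\begin{proof}
\emph{The representation.} Let $G=S_d\wr S_n$ act on $\Omega=\{1,\dots,n\}\times\{1,\dots,d\}$. It acts faithfully on
\[
V_0:=\Big\{(x_{ij})\in\Q^\Omega:\ \sum_jx_{ij}=0\text{ for each }i\Big\}.
\]
The character $\chi=\det V_0$ is the product of the sign on $\Omega$ and the sign on the $n$ blocks. Put $V=V_0\oplus\chi$ and $v=\dim V=n(d-1)+1$. Then $G\subset\SL(V)$. As coordinates on $V$ we use the $x_{ij}$ with $j<d$, together with a coordinate on $\chi$.

Fix an integer $\ell\ge3$, and let $\Gamma=G^\ell$ act on $V^\ell$. Put $e=|G|$, which does not depend on $\ell$. For nonzero $x\in V\otimes\C$, choose a linear form $\mu$ that vanishes nowhere on $Gx$. Then $\prod_{g\in G}\mu\circ g$ is an invariant form of degree $e$ that is nonzero at $x$. Using such forms on each factor, we see that Lemma \ref{lem:quotient} applies to $\Gamma$, with $N=\ell v$. Let $P$ be the resulting polynomial. No difference $x_{ij}-x_{i'j'}$ with $(i,j)\ne(i',j')$ vanishes identically on $V_0$. Multiplying $P$ by these differences, we may assume that $P\neq0$ forces the $nd$ entries $x_{ij}$ in each factor to be distinct.

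\medskip
\emph{The points attached to a tower.} Given a tower counted by $R$, label the embeddings of $L$ as $\sigma_{ij}$, so that $\sigma_{ij}|_F$ depends only on $i$ and $\sigma_{11}$ is the inclusion. The Galois action on the embeddings gives a homomorphism $\varrho:\Gal(\Qbar/\Q)\to G$. The character $\chi\circ\varrho$ cuts out the field
\[
\Q\big(\sqrt{\disc(L)\disc(F)}\big)=\Q(\sqrt s),\qquad s=\pm\sqf(D_L/D_F).
\]
With $\alpha_1,\dots,\alpha_{v-1}$ as in Lemma \ref{lem:lattice}, define vectors in $V\otimes\Qbar$ by
\[
\xi_q:=\big((\sigma_{ij}(\alpha_q))_{ij},\,0\big)\quad(q<v),\qquad\xi_v:=(0,\sqrt s).
\]
They form a basis, because $L\otimes\Qbar\cong\Qbar^\Omega$. Their coordinates are algebraic integers, and $\tau\xi_q=\varrho(\tau)^{-1}\xi_q$ for every $\tau\in\Gal(\Qbar/\Q)$.

Put $\lambda_q=\|\alpha_q\|$ for $q<v$, put $\lambda_v=|s|^{1/2}$, and put $Q=(AS)^{1/2}$. The coordinates of $\xi_q$ have absolute value at most $\lambda_q$. For some $c_0=c_0(n,d)\geq 1$ we have
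\[
\lambda_q\ge1,\qquad\prod_q\lambda_q\le c_0Q.
\]
Let $T=2c_0Q\deg P$, and attach to the tower the points
\begin{equation}\label{eq:box}
a_1\xi_1+\dots+a_v\xi_v,\qquad a_q\in\Z,\quad1\le a_q\le T/\lambda_q.
\end{equation}
Each $a_q$ takes at least $2\deg P$ values, and there are $\gg T^v/Q$ points in all.

A point \eqref{eq:box} with distinct entries $x_{ij}$ determines its tower. Indeed, $L=\Q(x_{11})$, the embedding $\sigma_{1j}$ sends $x_{11}$ to $x_{1j}$, and $F$ is the subfield of $L$ on which all the $\sigma_{1j}$ agree.

\medskip
\emph{The count.} For each $\ell$-tuple of towers, the product of the sets \eqref{eq:box} lies in $\mathcal S_\Gamma(vT)$. On this product, $P$ is a nonzero polynomial of degree $\deg P$ in the $\ell v$ integer parameters. By the Schwartz--Zippel lemma it vanishes on at most half of the product. Different $\ell$-tuples have no common point with $P\ne0$. Lemma \ref{lem:quotient} now gives
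\[
R^\ell\,(T^v/Q)^\ell\ll_{n,d,\ell}T^{\ell v+2e}.
\]
As $T\ll_{n,d,\ell}Q$, we obtain $R\ll_{n,d,\ell}Q^{1+2e/\ell}$. It remains to take $\ell$ large in terms of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Hypothesis \ref{hyp}.A is trivial for $n=1$. For $n\ge2$, apply Proposition \ref{prop:towers} to the towers $\Q\subset F$, with $A=S=Y$.

For Hypothesis \ref{hyp}.B, let $D_F\le Y$ and $D_{L/F}\le Z$. If $[L:F]=2$, then $D_L/D_F=D_FD_{L/F}$, and we take $A=S=YZ$. If $[L:F]=3$, then $D_L/D_F=D_F^2D_{L/F}$, and we take $A=Y^2Z$ and $S=Z$. In both cases $(AS)^{1/2}=YZ$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

Throughout this section we use Landau's bound $\kappa_F\ll_{n,\epsilon}D_F^\epsilon$.

\subsection{A bound for large relative discriminant}
A bound of the following kind for cubic extensions is obtained in \cite[Section 3.2]{LOWW} from Shintani zeta functions. We give a direct proof of the version we need, by an adelic form of Bhargava's averaging method \cite{Bha,BSW}.

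\begin{proposition}\label{prop:large}
There is a constant $C=C(n)$ such that $M_F(Z)\ll_{n,\epsilon}D_F^\epsilon Z$ whenever $[F:\Q]=n$ and $Z\ge D_F^C$.
\end{proposition}

\begin{proof}
Write $D=D_F$. Implied constants depend only on $n$ and $\epsilon$. It suffices to prove that
\begin{equation}\label{eq:dyadic}
M_F(Z)-M_F(Z/2)\ll D^\epsilon Z\qquad\text{for }Z\ge D^{18n}.
\end{equation}
Indeed, summing dyadically gives $M_F(Z)\ll D^\epsilon Z+M_F(D^{18n})$. The last term counts fields of degree at most $3n$ and discriminant at most $D^{18n+3}$. By Schmidt \cite{Sch}, there are $O_N(X^{(N+2)/4})$ fields of degree $N$ and discriminant at most $X$, so this term is $\ll D^C$ for a suitable $C$.

\medskip
\emph{Cubic extensions.} Let $\GL_2$ act on binary cubic forms by
\[
(gf)(x,y)=\det(g)^{-1}f((x,y)g),
\]
so that $\disc(gf)=\det(g)^2\disc(f)$. Over a field or a discrete valuation ring, the orbits correspond to the isomorphism classes of cubic algebras. This correspondence preserves discriminants and identifies stabilizers with automorphism groups \cite{GL}.

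Let $L/F$ be a cubic extension, and let $f_L$ be a corresponding irreducible form over $F$. We may choose $g_L\in\GL_2(\Ad)$ so that $g_Lf_L$ is an integral form defining the maximal order at each finite place, and equals $xy(x+y)$ or $x(x^2+y^2)$ at each infinite place. By the product formula, $|\det g_L|^2\asymp D_{L/F}^{-1}$.

Normalize Haar measure on $\GL_2(\Ad)$ by giving each $\GL_2(\mathcal O_v)$ volume $1$ and fixing Haar measures on $\GL_2(\R)$ and $\GL_2(\C)$. Identify a form with its four coefficients. For a large constant $c_1=c_1(n)$, put
\begin{align*}
\mathcal X&:=\{g\in\GL_2(\Ad):\ c_1^{-1}\le Z^{1/2}|\det g|\le c_1\}/\GL_2(F),\\
\nu(g)&:=\#\{f\text{ irreducible over }F:\ gf\in\mathcal B_2^4\}.
\end{align*}
Let $\mathcal K$ be the product of the groups $\GL_2(\mathcal O_v)$ with fixed small neighbourhoods of the identity at the infinite places. Then $\mathcal K$ has volume $\gg1$, and $\mathcal Kg_Lf_L\subset\mathcal B_2^4$. The stabilizer of $f_L$ in $\GL_2(F)$ has order at most $3$, and each orbit comes from at most three fields $L$. Unfolding the integral gives
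\begin{equation}\label{eq:unfold}
\#\{L/F\text{ cubic}:\ Z/2<D_{L/F}\le Z\}\ll\int_{\mathcal X}\nu(g)\,dg.
\end{equation}
Since $\GL_2$ has Tamagawa number $1$ (see \cite[Section 2.3]{BSW}), we have
\begin{equation}\label{eq:vol}
\operatorname{vol}(\mathcal X)\asymp D^2\kappa_F\zeta_F(2)\ll D^{2+\epsilon}.
\end{equation}

Use the Iwasawa decomposition
\[
g=h\begin{pmatrix}t_1&0\\0&t_2\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad t:=|t_1/t_2|,
\]
with $h$ in the standard maximal compact subgroup. The adelic height of the second column of $g$ is $|t_2|$. The vectors $\xi\in F^2$ for which $g\xi$ is integral at all finite places are mapped by $g_\infty$ to a lattice of covolume $D|\det g|$ in $(F\otimes\R)^2$. By Minkowski's theorem, some nonzero $g\xi$ has height $\ll(D|\det g|)^{1/2}$. Taking $\xi$ as the second column of an element of $\GL_2(F)$, we see that every point of $\mathcal X$ has a representative with $t\gg D^{-1}$.

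Let $f$ have coefficients $(a_0,a_1,a_2,a_3)$, where $a_0$ is the coefficient of $x^3$. If $gf\in\mathcal B_2^4$, then $h^{-1}gf\in\mathcal B_\rho^4$ for an absolute constant $\rho$. The $j$th coefficient of $h^{-1}gf$ is $z_ja_j$ plus a linear function of $a_0,\dots,a_{j-1}$, where
\[
(z_0,z_1,z_2,z_3)=(t_1^2/t_2,\ t_1,\ t_2,\ t_2^2/t_1).
\]
We count $a_0,a_1,a_2,a_3$ in turn by Lemma \ref{lem:line}, with
\[
A_j:=|z_j|^{-1}\asymp Z^{1/4}t^{j-3/2},\qquad A_0A_1A_2A_3\asymp Z.
\]

Suppose first that $D^{-1}\ll t\le Z^{1/12}$. As $Z\ge D^{18n}$, we have $A_j\gg Z^{1/8}\ge D^{n/2}$ for all $j$. Lemma \ref{lem:line}(2) gives $\nu(g)\ll ZD^{-2}$. By \eqref{eq:vol}, the points of $\mathcal X$ with such a representative contribute $\ll D^\epsilon Z$ to \eqref{eq:unfold}.

Every other point has a representative with $t>Z^{1/12}$. An irreducible form has $a_0\ne0$. So if $\nu(g)\neq0$, Lemma \ref{lem:line}(3) gives $A_0\gg1$, and then $A_j\gg1$ for all $j$. Thus $\nu(g)\ll Z$ by Lemma \ref{lem:line}(1). It remains to bound the volume of this part of $\mathcal X$. Give each $\mathcal O_v$ and each $\mathcal O_v^\times$ volume $1$. Then $dg\asymp t^{-1}\,dh\,d^\times t_1\,d^\times t_2\,dy$, the group $\Ad/F$ has volume $\asymp D^{1/2}$, and the group of idele classes of norm one has volume $\asymp\kappa_FD^{1/2}$. Integrating modulo the lower triangular subgroup of $\GL_2(F)$, we find that the volume is
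\[
\ll\kappa_F^2D^{3/2}\int_{Z^{1/12}}^\infty\frac{dt}{t^2}=\kappa_F^2D^{3/2}Z^{-1/12}\ll D^\epsilon.
\]
This part also contributes $\ll D^\epsilon Z$.

\medskip
\emph{Quadratic extensions.} Let $\GL_1$ act on the affine line by $g\cdot\alpha=g^2\alpha$. For $E=F(\sqrt\alpha)$, choose an idele $g_E$ such that $g_E^2\alpha$ generates the local discriminant at each finite place and equals $\pm1$ at each infinite place. Then $|g_E|^2=D_{E/F}^{-1}$. As in \eqref{eq:unfold}, the number of $E$ with $Z/2<D_{E/F}\le Z$ is at most a constant times the integral of
\[
\#\{\alpha\in F^\times:g^2\alpha\in\mathcal B_2\}
\]
over the idele classes with $|g|\asymp Z^{-1/2}$. The integrand is $\ll ZD^{-1/2}$ by Lemma \ref{lem:line}(2), and the domain has volume $\ll\kappa_FD^{1/2}$. This proves \eqref{eq:dyadic}.
\end{proof}

\subsection{A zero density argument}

\begin{lemma}\label{lem:zero}
Fix $F$ and $u$. The sum of $h_3(E/F)$ over the non-generic quadratic extensions with $u(E/F)=u$ and $D_{E/F}\le Z$ is $o(Z)$.
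\end{lemma}

\begin{proof}
If $c_{F,u}=0$, the sum is empty. Otherwise let $\Sigma$ be a finite set of odd rational primes that split completely in $F$. If exactly one of the $n$ primes above some $p\in\Sigma$ ramifies in $E$, then $E/F$ is generic. Apply Theorem \ref{thm:fixed} to each of the remaining patterns of ramification above $\Sigma$. The sum in question, divided by $Z$, then has upper limit at most
\[
(1+3^{-u})\,c_{F,u}\prod_{p\in\Sigma}\Big(1-\frac{np^{n-1}}{(p+1)^n}\Big).
\]
The sum of $1/p$ over the primes that split completely in $F$ diverges, so the product can be made arbitrarily small.
\end{proof}

\subsection{The tail estimate}

\begin{proposition}\label{prop:tail}
If $\FF$ satisfies Hypothesis \ref{hyp}, then for all $Y,Z\ge1$ we have
\begin{equation}\label{eq:linear}
\sum_{F\in\FF,\ D_F\le Y}M_F(Z)\ll_\epsilon Y^{\gamma+\epsilon}Z.
\end{equation}
With the notation of Theorem \ref{thm:general} and $\eta:=(\beta-\gamma-\theta)/2>0$, it follows that
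\begin{equation}\label{eq:tail}
\sum_{\substack{(F,E)\in\mathcal P(X)\\ D_F>Y}}w(F)h_3(E/F)\ll XY^{-\eta},
\end{equation}
uniformly in $X$ and $Y$.
\end{proposition}

\begin{proof}
Let $C$ be as in Proposition \ref{prop:large}. If $Z\le Y^C$, then Hypothesis \ref{hyp}.B bounds the left side of \eqref{eq:linear} by $O(Y^{\gamma+(C+1)\epsilon}Z)$. If $Z>Y^C$, then Proposition \ref{prop:large} applies to every term, and Hypothesis \ref{hyp}.A gives the bound $O(Y^{\gamma+2\epsilon}Z)$. Since $\epsilon$ is arbitrary, this proves \eqref{eq:linear}. In view of Theorem \ref{thm:hyp}, it also proves \eqref{eq:key}.

Now consider the pairs in $\mathcal P(X)$ with $B<D_F\le2B$. They satisfy $D_{E/F}\le XB^{-\beta}$, so there are none unless $XB^{-\beta}\ge1$. By Lemma \ref{lem:hasse} and \eqref{eq:linear} with $\epsilon=\eta$, their contribution to \eqref{eq:tail} is
\[
\ll B^\theta\sum_{F\in\FF,\ D_F\le2B}M_F(XB^{-\beta})\ll XB^{\theta+\gamma+\eta-\beta}=XB^{-\eta}.
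\]
Summing over $B=Y,2Y,4Y,\dots$ gives \eqref{eq:tail}.
\end{proof}

\subsection{Completion of the proof}
The series defining $c$ converges by Hypothesis \ref{hyp}.A, since $c_{F,u}\ll D_F^\epsilon$ and $\beta-\theta>\gamma$. Let $c_Y$ be its partial sum over $D_F\le Y$.

Fix $Y$. Only finitely many $F\in\FF$ have $D_F\le Y$. Those with $c_{F,u}=0$ occur in no pair. To each of the others we apply Theorem \ref{thm:fixed}, with $Z=XD_F^{-\beta}$ and $S=S'=\emptyset$. Together with \eqref{eq:tail}, this gives
\[
\limsup_{X\to\infty}\bigg|\frac1X\sum_{(F,E)\in\mathcal P(X)}w(F)h_3(E/F)-(1+3^{-u})c_Y\bigg|\ll Y^{-\eta}.
\]
Letting $Y\to\infty$ gives the second limit in Theorem \ref{thm:general}. The first follows in the same way, because $1\le h_3(E/F)$. By Lemma \ref{lem:zero}, discarding the non-generic pairs changes the contribution of the fields with $D_F\le Y$ by $o(X)$, and it can only decrease the tail. This proves Theorem \ref{thm:general}. \qed

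\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:full}]
Let $\FF$ be the set of $H$-extensions of $k$. By Theorem \ref{thm:hyp}, it satisfies Hypothesis \ref{hyp} with $\gamma=1$. The map $E\mapsto(F,E)$ identifies $\mathcal E(X)$ with a subset of $\mathcal P(X)$. By Lemma \ref{lem:generic}, this subset contains all the generic pairs. So both limits in Theorem \ref{thm:general} hold for sums over $\mathcal E(X)$. Since $\mathcal E(X)$ is nonempty for some $X$, some $c_{F,u}$ is positive, and so $c>0$.

Taking $w=1$ and $\theta=0$ proves Theorem \ref{thm:main} for every $\beta>1$. For Theorem \ref{thm:full}, take $\beta=2$ and $w(F)=h_3(F)$. The standard bound $\#\Cl(F)\ll_{n,\epsilon}D_F^{1/2+\epsilon}$ allows $\theta=3/4$, and $w(F)h_3(E/F)=h_3(E)$ by Lemma \ref{lem:hasse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CM}]
Let $\FF$ be the nonempty set of totally real fields of degree $n$, and take $u=0$, $\beta=2$, and $w=1$. The map $E\mapsto(E^+,E)$ is a bijection from the CM fields of degree $2n$ with $D_E\le X$ onto $\mathcal P(X)$. By Theorems \ref{thm:general} and \ref{thm:hyp}, the average of $h_3(E/E^+)$ is $2$. The last assertion follows because $h_3(E/E^+)\ge1$ always, and $h_3(E/E^+)\ge3$ when $3\mid h^-(E)$.
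\end{proof}

\end{document}
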